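\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lP}{\ell_{\mathrm{P}}}
\newcommand{\lRS}{\ell_{\mathrm{RS}}}
\newcommand{\lD}{\ell_{\mathrm{D}}}
\newcommand{\lSR}{\ell_{\mathrm{SR}}}
\newcommand{\lE}{\ell_{\mathrm{E}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Complexity of Shortest Paths for a Car that Can Reverse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We consider a point robot with minimum turning radius one that may
  drive both forwards and backwards (Reeds--Shepp car). We show that
  finding a shortest path for this robot in a polygonal domain is
  NP-hard. This holds even if the domain has diameter linear in its
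  number of vertices and no feature smaller than~$1/7$. In such
  domains the optimal length can be approximated to within~$\eps$ in
  time polynomial in~$1/\eps$, and we show that under the Exponential
  Time Hypothesis a positive power of~$1/\eps$ is necessary. We also
  prove NP-hardness for the two standard models that penalize
  curvature instead of bounding it: sub-Riemannian length and the
  elastica energy.
\end{abstract}

\section{Introduction}

A basic task in \emph{motion planning} is to take a robot from one
placement to another along a shortest route that avoids a given set of
obstacles; see LaValle~\cite{lavalle} for background and
Solovey~\cite{solovey} for a survey of complexity results. For a point
that moves freely among polygons in the plane, the task can be solved
in near-linear time~\cite{hs}. A wheeled vehicle is less free: it
cannot slide sideways, and it cannot turn arbitrarily sharply. We work
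with the classical model of such a vehicle, due to Reeds and
Shepp~\cite{rs}.

\paragraph{Robot model (Reeds--Shepp car).}
A \emph{configuration} is a point of the plane together with an
orientation. The point travels along its orientation, in forward or in
reverse gear, on a curve of curvature at most one. It may change gear
finitely many times, and the curve has a cusp at each change. The cost
of a path is its length. The same robot without a reverse gear is
called a \emph{Dubins car}~\cite{dubins}.

\medskip

Given a polygonal domain~$F$ and two configurations, let $\lRS$ be the
infimum of the lengths of the Reeds--Shepp paths that connect them
inside~$F$. Our question is whether $\lRS$ can be computed in
polynomial time.

Without obstacles, Reeds and Shepp~\cite{rs} found a finite list of
path types that always contains an optimal path, and Sussmann and
Tang~\cite{st} shortened the list. With obstacles, the
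\emph{existence} of a path is easy to decide, since the car can stay
arbitrarily close to any curve by reversing often enough. The planner
of Laumond et al.~\cite{ljtm} rests on this fact. Less is known about
\emph{shortest} paths. Desaulniers~\cite{des} showed that they need
not exist, and described their pieces between contacts with obstacles.
Desaulniers et al.~\cite{dsl} used such a description to compute
near-optimal paths. Other algorithms search a discretized
configuration space~\cite{bl,nister}. To our knowledge, neither a
polynomial-time exact algorithm nor a hardness result was known.

For the Dubins car, there are polynomial-time algorithms in convex
polygons~\cite{ablrsw} and among moderate obstacles~\cite{bola}. Reif
and Wang~\cite{rw} proved that the general shortest-path problem is
NP-hard, and Kirkpatrick et al.~\cite{kkp} proved that even the
existence of a path is NP-hard to decide. These two results are the
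closest to ours, but they do not answer our question. A reverse gear
gives the robot many more paths, and it makes the second problem easy.
Obstacles can forbid no orientation to a Reeds--Shepp car, so a
reduction has to work through path length alone.

In image analysis it is common to charge for curvature instead of
bounding it. Two standard costs are the elastica energy and the
sub-Riemannian length, and the latter also goes by the name of Reeds
and Shepp. Duits et al.~\cite{dmmp} and Mirebeau~\cite{mirebeau}
compute globally optimal paths for such costs by fast marching on a
grid. We know of no earlier hardness result for these costs among
polygons in the plane.

\paragraph{Results.}
We show that deciding whether $\lRS\le B$, for a given rational
number~$B$, is NP-hard. The domain is a straight corridor with a row
of doors and convex islands (see Figure~\ref{fig:block}). It has no
very narrow passage, and a shortest path exists in it. The proof also
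covers a car that pays a penalty for each reversal, and a robot that
can turn on the spot. A second construction gives NP-hardness for
sub-Riemannian length and for the elastica energy.

\begin{figure}[h]
  \centering
  \begin{tikzpicture}[scale=0.28]
    \foreach \x in {0,13.2} {
      \fill[gray] (\x,0.08) -- (\x-0.25,6) -- (\x+0.25,6) -- cycle;
      \fill[gray] (\x,-0.08) -- (\x-0.25,-6) -- (\x+0.25,-6) -- cycle;
    }
    \fill[gray] (3.91,-3.8) rectangle (9.3,3.8);
    \draw (-5,6) -- (18.2,6) (-5,-6) -- (18.2,-6);
    \draw[thick,rounded corners=3pt] (-5,0) -- (0.03,0) -- (3.87,3.87)
      -- (9.33,3.87) -- (13.17,0) -- (18.2,0);
    \draw[thick,dashed,rounded corners=3pt] (-5,0) -- (0.03,0)
      -- (3.87,-3.87) -- (9.33,-3.87) -- (13.17,0) -- (18.2,0);
  \end{tikzpicture}
  \caption{One block of the corridor and the two routes through it.}
  \label{fig:block}
\end{figure}

The hardness is of the weak kind: the coordinates have many bits, and
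the gap between the two answers is exponentially small. This is
unavoidable for such corridors, because a standard grid argument
approximates $\lRS$ to within~$\eps$ in time polynomial in~$1/\eps$.
Our reduction shows that, under the Exponential Time Hypothesis, a
polynomial dependence on~$1/\eps$ is necessary.

Section~\ref{sec:prelim} fixes the definitions.
Section~\ref{sec:overview} explains the reduction and derives the main
theorem from lemmas that are proved in Sections~\ref{sec:points}
to~\ref{sec:penalized}. One estimate and the grid argument are given
in the appendix.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Notations.}
We write $e(\alpha)=(\cos\alpha,\sin\alpha)$ and
$e^\perp(\alpha)=(-\sin\alpha,\cos\alpha)$, and $\|\cdot\|$ is the
Euclidean norm. We put
\[
  \phi(t)=|t|-\sin|t|,\quad\text{so that}\quad
  \phi'(t)=\operatorname{sign}(t)\,(1-\cos t),\qquad
  \phi''(t)=\sin|t|.
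\]
A \emph{domain} is a closed, bounded, connected polygon, possibly with
holes. Its vertices have rational coordinates, given in binary. Paths
may touch its boundary. An instance is \emph{$N$-regular} if the
domain has diameter at most~$N$, each vertex has distance at
least~$1/N$ from the edges not incident to it, and the start and the
goal have distance at least~$1/N$ from the boundary.

\paragraph{Motions and their costs.}
A \emph{motion} is a Lipschitz map
$t\mapsto(p(t),\theta(t))\in\R^2\times\R$ such that, almost
everywhere,
\[
  \dot p=v\,e(\theta),\qquad \dot\theta=\omega
\]
for some functions $v$ and~$\omega$. The final orientation is
prescribed only modulo~$2\pi$. For a given domain and two given
configurations we consider five infima:
\begin{itemize}
\item $\lP$, of the \emph{pivoting cost}
  $\int\max\{|v|,|\omega|\}\,dt$ over all motions;
\item $\lRS$ and $\lD$, of the length over Reeds--Shepp paths and over
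  forward paths of curvature at most one, respectively;
\item $\lSR$, of the \emph{sub-Riemannian length}
  $\int\sqrt{v^2+\omega^2}\,dt$ over all motions;
\item $\lE$, of the \emph{elastica energy} over forward paths. This is
  the integral of $1+\kappa^2/2$ with respect to arc length, where
  $\kappa$ is the curvature.
\end{itemize}
A Reeds--Shepp path is a motion with $|\omega|\le|v|$, and
$\sqrt{1+\kappa^2}\le1+\kappa^2/2$. Hence
\begin{equation}
  \label{eq:order}
  \lP\le\lRS\le\lD\qquad\text{and}\qquad\lSR\le\lE.
\end{equation}

\paragraph{Doors.}
Our domains are cut from a rectangle whose horizontal sides lie on the
lines $y=\pm6$. To place a \emph{door} of half-width $y_0\le2$ at
abscissa~$x_0$, we cut out the two triangles with tips $(x_0,\pm y_0)$
and bases $[x_0-\frac14,x_0+\frac14]\times\{\pm6\}$. Their sides have
absolute slope at least~$16$. So a graph of absolute slope at most~$5$
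that crosses the line $x=x_0$ between the tips enters neither
triangle.

\paragraph{The partition problem.}
We are given positive integers $w_1,\dots,w_n$ with maximum~$W$. For a
sign vector $s\in\{-1,1\}^n$ let $w(s)=\sum_i s_iw_i$. The instance is
\emph{solvable} if $w(s)=0$ for some~$s$, and deciding this is
NP-complete~\cite{gj}. In an unsolvable instance, $w(s)^2\ge1$ for
all~$s$. Throughout, we set $m=4n$.

The next lemma produces the quantity~$w(s)^2$. Its hypothesis on~$G$
is the classical form of the inverse of a tridiagonal
matrix~\cite{gk}. We will verify it directly in both of our
applications.

\begin{lemma}
  \label{lem:coupling}
  Let $G$ be a symmetric matrix with $G_{kl}=\rho f_kg_l$ for
  $k\le l$. Let $b^1,\dots,b^n$ be vectors such that the support
  of~$b^i$ precedes that of~$b^j$ for $i<j$, and such that
  $\ip{b^i}{f}=\ip{b^i}{g}=w_i$. Then $b=\sum_i s_ib^i$ satisfies
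  \[
    \ip{b}{Gb}=\rho\,w(s)^2+Q,\qquad\text{where}\quad
    Q=\sum_i\big(\ip{b^i}{Gb^i}-\rho w_i^2\big)
  \]
  does not depend on~$s$.
\end{lemma}
\begin{proof}
  For $i<j$ we have
  $\ip{b^i}{Gb^j}=\rho\ip{b^i}{f}\ip{b^j}{g}=\rho w_iw_j$. Now expand
  both sides and use $s_i^2=1$.
\end{proof}

\section{The overall proof}
\label{sec:overview}

Both constructions consist of $n$ blocks in a row. Each block contains
an island, and we put $s_i=1$ or $s_i=-1$ according to whether the
robot passes above or below the $i$th island. We begin with a
symmetric domain in which all $2^n$ routes have the same cost.

We then move some corners in each block by a tiny amount, keeping the
symmetry about the $x$-axis. The first-order change in cost is the
same for all routes. The second-order change is not. An optimal path
adjusts its orientation near a displaced corner, and the adjustment
travels along the whole path, decaying by a constant factor at each
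corner. So every two blocks interact. Two displacements per block let
us prescribe separately what a block sends to the left and what it
sends to the right. We use this freedom to cancel the decay, so that
blocks $i$ and~$j$ contribute a fixed multiple of $s_is_jw_iw_j$,
however far apart they are.

\paragraph{Bounded curvature.}
The difficulty here is to exclude a gain from reversals. In
Section~\ref{sec:points} we give a family of lower bounds that hold
for all motions (Lemma~\ref{lem:lower}), and show that a stationary
member of the family is attained by a forward path
(Lemma~\ref{lem:attained}). Section~\ref{sec:bounded} applies this to
the corridor of Figure~\ref{fig:block}.

\begin{proposition}
  \label{prop:bounded}
  From $w_1,\dots,w_n$ one can construct in polynomial time an
  $O(n)$-regular instance and rationals $B$ and
  $\tau\ge2^{-O(n+\log W)}$, such that $\lD\le B-\tau$ if the
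  partition instance is solvable, and $\lP\ge B+\tau$ otherwise. The
  domain has $16n+4$ vertices, each at distance more than~$1/7$ from
  the edges not incident to it.
\end{proposition}
\begin{proof}
  We use the domain of Section~\ref{sec:bounded}, which depends on a
  rational $\eta\ge2^{-O(n+\log W)}$. By Lemma~\ref{lem:exact} we have
  $\lP=\lD=\min_sL_s$. By Lemma~\ref{lem:expansion},
  \[
    \big|L_s-L^*-\tfrac12\rho\eta^2w(s)^2\big|\le\eta^2/50,
  \]
  where $\rho>1/5$, and $L^*$ is an explicit rational plus
  $8n\arcsin(5/13)$. Let $\tau=\eta^2/50$. The optimum is at most
  $L^*+\tau$ for a solvable instance, and at least $L^*+4\tau$
  otherwise. Summing the series of the arcsine, we find in polynomial
  time a rational $B$ between $L^*+2\tau$ and $L^*+3\tau$.
\end{proof}

\paragraph{Penalized curvature.}
In a very small and flat domain, both $\lSR$ and~$\lE$ are governed by
the bending energy of a cubic spline. This energy is exactly
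quadratic, so Lemma~\ref{lem:coupling} applies to it directly.

\begin{proposition}
  \label{prop:penalized}
  From $w_1,\dots,w_n$ one can construct in polynomial time an
  instance and rationals $B$ and $\tau\ge2^{-O(n+\log W)}$, such that
  $\lE\le B-\tau$ if the partition instance is solvable, and
  $\lSR\ge B+\tau$ otherwise.
\end{proposition}
\begin{proof}
  Section~\ref{sec:penalized} defines its own rationals $E^*$ and
  $\rho,\eta\ge2^{-O(n+\log W)}$, and a domain that depends on a
  scale~$\delta$. By Eq.~\eqref{eq:energy} and
  Lemma~\ref{lem:spline}, both $\lSR$ and $\lE$ are within
  $Km^4\delta^4$ of
  \[
    \delta m+\delta^3\big(E^*+\tfrac12\rho\eta^2\min_sw(s)^2\big),
  \]
  for an absolute integer constant~$K$. Take
  $\delta=\min\{1,\rho\eta^2\}/(8Km^4)$ and
  $\tau=\rho\eta^2\delta^3/8$. The error is then at most~$\tau$, and
  $B=\delta m+\delta^3E^*+2\tau$ has the required properties.
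\end{proof}

\paragraph{An upper bound.}
For comparison we record what grid search achieves. The method is
standard, see for instance~\cite{bl,ljtm}, and the appendix proves the
version that we need. Only this statement uses the real RAM model.

\begin{proposition}
  \label{prop:grid}
  For an $N$-regular instance, a Reeds--Shepp path of length at most
  $\lRS+\eps$ can be computed in time polynomial in $N$, $1/\eps$, and
  the number of vertices.
\end{proposition}

\paragraph{Main result.}
The Exponential Time Hypothesis (ETH) states that there is $a>0$ such
that 3-SAT with $\nu$ variables cannot be solved in time
$O(2^{a\nu})$.

\begin{theorem}
  \label{thm:main}
  Let $\ell$ be any of $\lRS$, $\lP$, $\lD$, $\lSR$, and~$\lE$.
  Deciding whether $\ell\le B$ is NP-hard. Under ETH there is $c_0>0$
  such that $\ell$ cannot be approximated with additive error~$\eps$
  in time $\eps^{-c_0}$ times a polynomial in the input size. For
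  $\lRS$, $\lP$, and~$\lD$, both claims hold for instances with $N$
  vertices that are $O(N)$-regular.
\end{theorem}
\begin{proof}
  NP-hardness follows from Eq.~\eqref{eq:order} and
  Propositions~\ref{prop:bounded} and~\ref{prop:penalized}. By the
  sparsification lemma~\cite{ipz}, ETH remains true when $\nu$ counts
  variables and clauses together. The textbook reduction through
  subset sum~\cite{clrs} turns such a formula into a partition
  instance with $n+\log W=O(\nu)$. An approximation with error
  $\eps=\tau/2\ge2^{-O(\nu)}$ decides this instance. For
  small~$c_0$, the stated running time would contradict ETH.
\end{proof}

A nonnegative penalty for reversals gives an optimum between $\lRS$
and~$\lD$, so the theorem covers that model as well.

\section{Paths through a sequence of points}
\label{sec:points}

Let $P=(P_0,\dots,P_{m+1})$ be a sequence of points, and let
$D_k=P_{k+1}-P_k$. We call the part of a motion between $P_k$
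and~$P_{k+1}$ its $k$th \emph{leg}. For a vector of angles
$\alpha=(\alpha_0,\dots,\alpha_m)$ we define
\begin{equation}
  \label{eq:lambda}
  \Lambda(P,\alpha)=\sum_{k=0}^m\ip{e(\alpha_k)}{D_k}
  +\phi(\alpha_0)+\phi(\alpha_m)
  +2\sum_{k=1}^m\phi\Big(\frac{\alpha_k-\alpha_{k-1}}2\Big).
\end{equation}
In the following lemma, the angles need not be related to the motion
in any way.

\begin{lemma}
  \label{lem:lower}
  Suppose that $\|D_k\|\ge2$ for all~$k$, and that $|\alpha_0|$,
  $|\alpha_m|$, and all $|\alpha_k-\alpha_{k-1}|$ are at most one. A
  motion that starts at~$P_0$ with orientation zero, visits
  $P_1,\dots,P_m$ in this order, and ends at~$P_{m+1}$ with
  orientation zero has pivoting cost at least $\Lambda(P,\alpha)$.
\end{lemma}
\begin{proof}
  Parameterize the motion by its cost, so that $|v|,|\omega|\le1$. The
  $k$th leg then has a duration $T_k\ge\|D_k\|\ge2$. On this leg, let
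  $\vartheta(t)\in[0,\pi/2]$ be the angle between the unoriented lines
  with directions $\theta(t)$ and~$\alpha_k$. In either gear,
  \[
    T_k-\ip{e(\alpha_k)}{D_k}
    =\int\big(1-v\cos(\theta-\alpha_k)\big)\,dt
    \ge\int(1-\cos\vartheta)\,dt.
  \]
  Let $\vartheta_k^-$ and $\vartheta_k^+$ be the values of
  $\min\{\vartheta,1\}$ at the start and at the end of the leg. The
  function $\vartheta$ is $1$-Lipschitz, so the first $\vartheta_k^-$
  units of time contribute at least
  $\int_0^{\vartheta_k^-}(1-\cos t)\,dt=\phi(\vartheta_k^-)$.
  Likewise, the last $\vartheta_k^+$ units contribute at
  least~$\phi(\vartheta_k^+)$. These intervals do not overlap, and so
  \[
    T_k\ge\ip{e(\alpha_k)}{D_k}+\phi(\vartheta_k^-)+\phi(\vartheta_k^+).
  \]
  We have $\vartheta_0^-=|\alpha_0|$ and $\vartheta_m^+=|\alpha_m|$.
  The triangle inequality for angles between lines, applied at~$P_k$,
  gives $\vartheta_{k-1}^++\vartheta_k^-\ge|\alpha_k-\alpha_{k-1}|$.
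  (The truncation is harmless because the right-hand side is at most
  one.) Since $\phi$ is convex and increasing on~$[0,1]$,
  \[
    \phi(\vartheta_{k-1}^+)+\phi(\vartheta_k^-)
    \ge2\phi\big((\alpha_k-\alpha_{k-1})/2\big).
  \]
  Summing over the legs proves the claim.
\end{proof}

To describe when the bound is attained, let $\beta_0=\beta_{m+1}=0$
and $\beta_k=(\alpha_{k-1}+\alpha_k)/2$ for $1\le k\le m$. Put
$t_k^-=\alpha_k-\beta_k$ and $t_k^+=\beta_{k+1}-\alpha_k$.
Differentiating Eq.~\eqref{eq:lambda}, we get for $0\le k\le m$
\begin{equation}
  \label{eq:gradient}
  \frac{\partial\Lambda}{\partial\alpha_k}
  =\ip{e^\perp(\alpha_k)}{D_k}+\phi'(t_k^-)-\phi'(t_k^+).
\end{equation}

\begin{lemma}
  \label{lem:attained}
  Suppose that all derivatives in Eq.~\eqref{eq:gradient} vanish, and
  that $\ip{e(\alpha_k)}{D_k}\ge2$ for all~$k$. Then there is a
  forward path of length $\Lambda(P,\alpha)$ that passes through each
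  $P_k$ with orientation~$\beta_k$. Its $k$th leg consists of a
  unit-radius arc turning by~$t_k^-$, a segment of
  direction~$\alpha_k$, and a unit-radius arc turning by~$t_k^+$.
\end{lemma}
\begin{proof}
  Give the segment the length
  $\ip{e(\alpha_k)}{D_k}-\sin|t_k^-|-\sin|t_k^+|\ge0$. The
  displacement along the three pieces is then
  \[
    \ip{e(\alpha_k)}{D_k}\,e(\alpha_k)
    +\big(\phi'(t_k^+)-\phi'(t_k^-)\big)\,e^\perp(\alpha_k),
  \]
  which equals $D_k$ by Eq.~\eqref{eq:gradient}. The leg has length
  $\ip{e(\alpha_k)}{D_k}+\phi(t_k^-)+\phi(t_k^+)$, and these lengths
  add up to $\Lambda(P,\alpha)$.
\end{proof}

On this path each intermediate point bisects the arc that contains it.
For the Dubins car this is a known optimality condition, see Goaoc et
al.~\cite{gkl}. Lemma~\ref{lem:lower} adds that, under its hypotheses,
no motion with reversals or turns on the spot does better.

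\section{Bounded curvature}
\label{sec:bounded}

\paragraph{The symmetric routes.}
We fix the constants
\[
  \gamma=\arcsin\tfrac5{13}\approx0.395,\qquad
  d=1-\cos\gamma=\tfrac1{13},\qquad
  c=\tfrac12\sin\gamma=\tfrac5{26},\qquad q=26.
\]
Let $\lambda_0=\lambda_m=c(q+1)\approx5.19$, and let
$\lambda_k=\lambda=c(q+2+1/q)\approx5.39$ for $0<k<m$.

For a sign vector~$s$, define $\alpha^s$ by
$\alpha^s_{4i-3}=2\gamma s_i$, $\alpha^s_{4i-1}=-2\gamma s_i$, and
$\alpha^s_k=0$ for even~$k$. Consecutive angles differ
by~$\pm2\gamma$. We define a sequence $\bar P^s$, starting at the
origin, by its differences
\[
  \bar D_k=\lambda_k\,e(\alpha^s_k)
  +\big(\phi'(t_k^+)-\phi'(t_k^-)\big)\,e^\perp(\alpha^s_k),
\]
where the $t_k^\pm$ belong to~$\alpha^s$. By Eq.~\eqref{eq:gradient},
$\alpha^s$ is a critical point of $\Lambda(\bar P^s,\cdot)$. With
$s_0=s_{n+1}=0$ we find
\begin{align*}
  \bar D_{4i-3}&=\big(\lambda',\,s_i(h-d)\big), &
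  \bar D_{4i-2}&=(\lambda,\,0),\\
  \bar D_{4i-1}&=\big(\lambda',\,-s_i(h-d)\big), &
  \bar D_{4i}&=\big(\lambda_{4i},\,(s_{i+1}-s_i)d\big),
\end{align*}
where $\lambda'=\lambda\cos2\gamma+2d\sin2\gamma\approx3.91$ and
$h=d+\lambda\sin2\gamma-2d\cos2\gamma\approx3.80$. All these numbers
are rational. The abscissa $x_k$ of~$\bar P^s_k$ does not depend
on~$s$, and the last point is $(x_{m+1},0)$. The four points of the
$i$th block, with indices $4i-3,\dots,4i$, have heights $s_id$,
$s_ih$, $s_ih$, and~$s_id$.

Let $-H$ be the Hessian of $\Lambda(\bar P^s,\cdot)$ at~$\alpha^s$.
Since $\phi''(0)=0$ and $\phi''(\pm\gamma)=2c$,
\[
  \ip{\xi}{H\xi}=\sum_{k=0}^m\lambda_k\xi_k^2
  -c\sum_{k=1}^m(\xi_k-\xi_{k-1})^2\ \ge\ 4\|\xi\|^2.
\]
The important point is that $H$ \emph{does not depend on~$s$}. The
matrix $H/c$ is tridiagonal, with diagonal
$(q,\,q+1/q,\dots,q+1/q,\,q)$ and with ones next to the diagonal.
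Multiplying out shows that
\begin{equation}
  \label{eq:inverse}
  (H^{-1})_{kl}=\rho\,(-q)^{-|k-l|},\qquad
  \rho=\frac1{c\,(q-1/q)}=\frac{676}{3375}>\frac15.
\end{equation}
So $H^{-1}$ has the form required in Lemma~\ref{lem:coupling}, with
$f_k=(-q)^k$ and $g_k=(-q)^{-k}$.

\paragraph{Encoding the numbers.}
Let $C=\cos2\gamma=119/169$. Let $b^i$ be the vector with entries
\[
  Cu_i,\qquad u_i'-u_i,\qquad -Cu_i'
\]
in positions $4i-3$, $4i-2$, $4i-1$, and zeros elsewhere. We choose
$u_i$ and~$u_i'$ such that $\ip{b^i}{f}=\ip{b^i}{g}=w_i$, that is,
\begin{align*}
  -(1+C/q)\,u_i+(1+Cq)\,u_i'&=w_i\,q^{-(4i-2)},\\
  -(1+Cq)\,u_i+(1+C/q)\,u_i'&=w_i\,q^{4i-2}.
\end{align*}
Since $Cq-C/q>1$, Cramer's rule gives a unique rational solution, and
$|u_i|,|u_i'|\le Wq^m$. We set
\[
  U=3nWq^m,\qquad \eta=\frac1{100\,U^3},\qquad \mu=\eta U<10^{-6}.
\]
Let $P^s$ be obtained from $\bar P^s$ by changing the heights of the
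points $4i-2$ and $4i-1$ to $s_i(h+\eta u_i)$ and $s_i(h+\eta u_i')$,
for all~$i$. This adds $(0,\eta\Delta_k)$ to~$\bar D_k$, where
\[
  (\Delta_{4i-3},\Delta_{4i-2},\Delta_{4i-1})
  =s_i\,(u_i,\;u_i'-u_i,\;-u_i'),\qquad\Delta_{4i}=0.
\]
We have $\|\Delta\|\le U$ and
\begin{equation}
  \label{eq:perturbed}
  \Lambda(P^s,\alpha)=\Lambda(\bar P^s,\alpha)
  +\eta\sum_k\Delta_k\sin\alpha_k.
\end{equation}
At $\alpha=\alpha^s$ this function has gradient $\eta b$, where
$b=\sum_is_ib^i$ and $\|\eta b\|\le\mu$. Its value there is
\[
  L=\sum_k\lambda_k+8n\,\phi(\gamma)+\eta\sin2\gamma\sum_i(u_i+u_i'),
\]
independently of~$s$. The remainder in the following expansion is
estimated in the appendix.

\begin{lemma}
  \label{lem:taylor}
  For $\|\xi\|\le\mu$ we have
  $\big|\Lambda(P^s,\alpha^s+\xi)-L-\eta\ip{b}{\xi}
  +\tfrac12\ip{\xi}{H\xi}\big|\le2\mu^3$.
\end{lemma}

Let $L_s$ be the maximum of $\Lambda(P^s,\cdot)$ on the closed ball of
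radius~$\mu$ around~$\alpha^s$, and let $\hat\alpha^s$ be a point
where it is attained. Put $L^*=L+\eta^2Q/2$, with $Q$ as in
Lemma~\ref{lem:coupling}.

\begin{lemma}
  \label{lem:expansion}
  The point $\hat\alpha^s$ is a critical point of
  $\Lambda(P^s,\cdot)$, and
  $\big|L_s-L^*-\frac12\rho\eta^2w(s)^2\big|\le\eta^2/50$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:taylor}, on the boundary of the ball the function
  is at most $L+\mu^2-2\mu^2+2\mu^3<L$. It equals~$L$ at the center,
  so the maximum is attained in the interior.

  The quadratic $\eta\ip{b}{\xi}-\frac12\ip{\xi}{H\xi}$ is largest at
  $\xi=\eta H^{-1}b$, a point of norm at most~$\mu/4$. By
  Eq.~\eqref{eq:inverse} and Lemma~\ref{lem:coupling}, its value there
  is $\frac12\eta^2(\rho\,w(s)^2+Q)$. The claim now follows from
  Lemma~\ref{lem:taylor}, because $2\mu^3=\eta^2/50$.
\end{proof}

\paragraph{The domain.}
We take the rectangle $[-1,x_{m+1}+1]\times[-6,6]$. For each~$i$ we
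place doors of half-width~$d$ at $x_{4i-3}$ and~$x_{4i}$. Between them
we remove an island, the trapezoid with corners
\[
  \big(x_{4i-2},\,\pm(h+\eta u_i)\big)\qquad\text{and}\qquad
  \big(x_{4i-1},\,\pm(h+\eta u_i')\big).
\]
The start is $(0,0)$ and the goal is $(x_{m+1},0)$, both with
orientation zero. The domain has $16n+4$ vertices and diameter~$O(n)$.
The smallest distance from a vertex to a non-incident edge is the
width $2/13$ of a door.

\begin{lemma}
  \label{lem:exact}
  In this domain $\lP=\lRS=\lD=\min_sL_s$, and the value is attained
  by a forward path.
\end{lemma}
\begin{proof}
  We first show $\lD\le L_s$ for every~$s$. Lemma~\ref{lem:attained}
  applies to $P^s$ and~$\hat\alpha^s$, since
  $\ip{e(\hat\alpha^s_k)}{D_k}>5$. It gives a forward path of
  length~$L_s$, and we check that this path lies in the domain. Its
  orientation stays within $2\gamma+\mu$ of zero, so it is a graph of
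  absolute slope less than~$2$. It crosses each door at a tip, and
  therefore enters no door triangle. On odd legs its height is
  monotone, and on even legs its absolute slope is less than~$1/2$.
  Hence $|y|<6$ throughout. Only leg $4i-2$ meets the open vertical
  strip spanned by the $i$th island. This leg joins two corners of the
  island and turns towards the island on both of its arcs, so it stays
  on the outer side of the edge between these corners.

  For the converse, consider any motion from the start to the goal.
  For $1\le k\le m$ we choose a point $\tilde P_k=(x_k,\tilde y_k)$ on
  it. If $k\not\equiv2\pmod4$, we take the first visit to the line
  $x=x_k$. For $k=4i-2$, we take the last visit to this line
  before~$\tilde P_{4i-1}$. Together with the start and the goal,
  these points form a sequence~$\tilde P$ that is visited in order,
  and consecutive points are more than~$2$ apart.

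  Strictly between $\tilde P_{4i-2}$ and~$\tilde P_{4i-1}$ the motion
  stays in the open strip of the $i$th island. So it is entirely above
  or entirely below the island, and this defines~$s_i$. Write $y_k$
  for the height of~$P^s_k$, and $\alpha=\hat\alpha^s$. For an index
  $k$ of the $i$th block we have
  \begin{align*}
    s_i(\tilde y_k-y_k)&\le0 \quad\text{and}\quad
    s_i(\alpha_{k-1}-\alpha_k)<0 &&\text{at a door,}\\
    s_i(\tilde y_k-y_k)&\ge0 \quad\text{and}\quad
    s_i(\alpha_{k-1}-\alpha_k)>0 &&\text{at a corner of the island.}
  \end{align*}
  All angles lie in $(-\pi/2,\pi/2)$, and therefore
  \begin{equation}
    \label{eq:onesided}
    \Lambda(\tilde P,\alpha)-\Lambda(P^s,\alpha)
    =\sum_{k=1}^m(\tilde y_k-y_k)(\sin\alpha_{k-1}-\sin\alpha_k)\ge0.
  \end{equation}
  Since $2\gamma+2\mu<1$, Lemma~\ref{lem:lower} applies to $\tilde P$
  and~$\alpha$. The motion has pivoting cost at least~$L_s$, and
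  Eq.~\eqref{eq:order} completes the proof.
\end{proof}

It does not matter that we let paths touch the boundary. Retract every
door tip and island corner vertically by $\tau/(8n)$, where
$\tau=\eta^2/50$. The forward paths above then avoid the boundary,
while the sum in Eq.~\eqref{eq:onesided} is still at least~$-\tau/2$.

\section{Penalized curvature}
\label{sec:penalized}

In this section the symbols $f$, $g$, $\rho$, $b^i$, $u_i$, $u_i'$,
and~$\eta$ are defined anew.

\paragraph{Splines.}
Let $Y_0,\dots,Y_m$ be heights with $Y_0=Y_m=0$, and let $Y$ be the
cubic spline on $[0,m]$ with $Y(k)=Y_k$ and $Y'(0)=Y'(m)=0$. Its
second derivative $M$ is continuous and piecewise linear. The values
$M_k=M(k)$ solve the usual system
\[
  AM=z,\qquad z_k=Y_{k-1}-2Y_k+Y_{k+1}\quad(0\le k\le m),
\]
where $Y_{-1}=Y_{m+1}=0$. Here $6A$ is tridiagonal, with diagonal
$(2,4,\dots,4,2)$ and ones next to the diagonal. Put
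$J_k=M_{k-1}-2M_k+M_{k+1}$. Integrating by parts, we see that the
bending energy $E=\frac12\int_0^mM^2$ satisfies
\begin{equation}
  \label{eq:parts}
  2E=\ip{z}{A^{-1}z}=\sum_{k=1}^{m-1}J_kY_k.
\end{equation}

Let $f_0=1$, $f_1=-2$, and $f_{k+1}=-4f_k-f_{k-1}$, and let
$g_k=f_{m-k}$. Both sequences obey the same recurrence, so
$f_kg_{k+1}-f_{k+1}g_k$ has the constant value $f_{m-1}+2f_m$. This
value is positive, because the $f_k$ alternate in sign and grow in
absolute value, and $m$ is even. The vector $Af$ vanishes except in
its last entry, and $Ag$ vanishes except in its first. Multiplying out
therefore gives
\[
  (A^{-1})_{kl}=\rho f_kg_l\quad\text{for }k\le l,\qquad
  \rho=\frac6{f_{m-1}+2f_m}\ge2^{-O(n)}.
\]

\paragraph{Encoding the numbers.}
Let $b^i$ have the entries $u_i\,(1,-2,1,0)+u_i'\,(0,1,-2,1)$ in
positions $4i-4,\dots,4i-1$, and zeros elsewhere. By the recurrence,
the conditions $\ip{b^i}{f}=\ip{b^i}{g}=w_i$ read
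\[
  u_if_{4i-3}+u_i'f_{4i-2}=u_ig_{4i-3}+u_i'g_{4i-2}=-w_i/6.
\]
The determinant of this system is $6/\rho$, so it has a unique
rational solution, with $O(n+\log W)$ bits. We set
$\eta=1/\big(6m^2(1+\max_i\|b^i\|_\infty)\big)$ and
\[
  y_{4i-3}=1+\eta u_i,\qquad y_{4i-2}=4+\eta u_i',\qquad
  y_{4i-1}=1,\qquad y_{4i}=0.
\]
For a sign vector~$s$, let $Y^s$ be the spline with heights
$Y_k=s_iy_k$ for $4i-3\le k\le4i$, and let $E_s$ be its energy.

If $\eta$ were zero, then on $[4i-4,4i]$ this spline would be $s_i$
times a multiple of the cubic B-spline. That function has heights
$(0,1,4,1,0)$ and second derivatives $(0,6,-12,6,0)$ at the knots, and
its value and slope are at most~$4$ in absolute value. Let $z^i$ be
its vector of second differences, supported on $4i-4,\dots,4i$. The
spline $Y^s$ has $z=\sum_is_i(z^i+\eta b^i)$. The vector $A^{-1}z^i$
is supported on $4i-3,\dots,4i-1$, so it is orthogonal to $z^j$
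and~$b^j$ for $j\ne i$. By Eq.~\eqref{eq:parts} and
Lemma~\ref{lem:coupling},
\begin{equation}
  \label{eq:energy}
  E_s=E^*+\tfrac12\rho\eta^2w(s)^2,
\end{equation}
where the rational number $E^*$ does not depend on~$s$. It can be
computed by evaluating $E_s$ for one sign vector.

Diagonal dominance gives $\|A^{-1}\|_\infty\le6$. The terms
with~$\eta$ thus change $M$ by at most~$1/m^2$, the slope by at
most~$1/m$, and the height by at most~$1/2$. It follows that
\begin{equation}
  \label{eq:bounds}
  |Y^s|\le5,\quad |(Y^s)'|\le5,\quad |M|\le13,\quad
  s_iJ_{4i-3}<0,\quad s_iJ_{4i-2}>0,\quad s_iJ_{4i-1}<0.
\end{equation}
Indeed, for $\eta=0$ the last three numbers would be $-24$, $36$,
and~$-24$.

\paragraph{The domain.}
Let $\delta>0$ be small. In the rectangle $[-1,m+1]\times[-6,6]$ we
place a door of half-width~$y_k$ at each odd~$k$ with $0<k<m$, and a
door of half-width~$\delta$ at $k=4,8,\dots,m-4$. For $k=4i-2$ we
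remove the rhombus with corners $(k,\pm y_k)$ and $(k\pm\frac14,0)$.
Finally, we apply the map $(x,y)\mapsto(\delta x,\delta^3y)$. The
start is $(0,0)$ and the goal is $(\delta m,0)$, both with orientation
zero.

\begin{lemma}
  \label{lem:spline}
  There is an absolute constant~$K$ such that, for
  $\delta\le1/(Km^4)$, both $\lSR$ and~$\lE$ differ from
  $\delta m+\delta^3\min_sE_s$ by at most $Km^4\delta^4$.
\end{lemma}
\begin{proof}
  By Eq.~\eqref{eq:bounds}, the graph of~$Y^s$ enters no door triangle
  and no rhombus of the unscaled domain, as the sides of the rhombi
  have absolute slope at least~$14$. After scaling, the graph has
  absolute slope at most~$5\delta^2$ and curvature at
  most~$\delta|M|$. Since $E_s\le85m$, we get
  \[
    \lE\le(\delta m+\delta^3E_s)\sqrt{1+25\delta^4}
    =\delta m+\delta^3E_s+O(m\delta^5).
  \]

  By Eq.~\eqref{eq:order}, it remains to bound the sub-Riemannian
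  length $S$ of an arbitrary motion from below. We may assume
  $S\le\delta m+100m\delta^3$. We have $\int|v|\ge\delta m$, and
  $(\int|v|)^2+(\int|\omega|)^2\le S^2$ by the triangle inequality. So
  $|\theta|=O(m\delta^2)$ throughout. In particular, the final value
  of~$\theta$ is zero, and not another multiple of~$2\pi$.

  For $0<k<m$, cut the motion at its first visit to the line
  $x=\delta k$, and let $\delta^3\tilde Y_k$ be its height there. Put
  $\tilde Y_0=\tilde Y_m=0$. Let $s_i$ be the sign
  of~$\tilde Y_{4i-2}$, and let $Y_k$, $M$, and~$J_k$ belong to~$Y^s$.
  On the $k$th leg of the motion, $0\le k<m$, we define
  \[
    \tilde M(t)=M_k+(M_{k+1}-M_k)\big(x(t)/\delta-k\big).
  \]
  This function is continuous across the cuts. Since
  $|x|\le S\le2\delta m$, we have $|\tilde M|=O(m)$, and so
  $\delta|\tilde M|\le1$. By the Cauchy--Schwarz inequality,
  \[
    \sqrt{v^2+\omega^2}\ \ge\ \sqrt{\dot x^2+\dot\theta^2}\ \ge\
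    \sqrt{1-\delta^2\tilde M^2}\;\dot x+\delta\tilde M\,\dot\theta.
  \]
  On each leg, $\tilde M$ is a function of~$x$ alone. Whether or not
  the motion reverses, the first term therefore integrates to
  \[
    \delta\int_0^m\sqrt{1-\delta^2M^2}
    =\delta m-\delta^3E_s+O(m\delta^5).
  \]
  We integrate the second term by parts. There are no boundary terms,
  and $|\theta\dot x-\dot y|=|v|\,|\theta\cos\theta-\sin\theta|
  \le|v|\,|\theta|^3$. Hence
  \begin{align*}
    \int\delta\tilde M\dot\theta\,dt
    &=-\sum_{k=0}^{m-1}(M_{k+1}-M_k)\int_{\text{leg }k}\theta\dot x\,dt\\
    &=-\delta^3\sum_{k=0}^{m-1}(M_{k+1}-M_k)(\tilde Y_{k+1}-\tilde Y_k)
      +O(m^4\delta^7)
     =\delta^3\sum_{k=1}^{m-1}J_k\tilde Y_k+O(m^4\delta^7).
  \end{align*}
  If $k$ is not a multiple of four, then the door or rhombus at~$k$
  and the signs in Eq.~\eqref{eq:bounds} give
  $J_k\tilde Y_k\ge J_kY_k$. Otherwise $Y_k=0$ and
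  $|\tilde Y_k|\le\delta$. By Eq.~\eqref{eq:parts}, the last sum is at
  least $2E_s-O(m\delta)$. Adding the two terms, we obtain
  $S\ge\delta m+\delta^3E_s-O(m^4\delta^4)$.
\end{proof}

\appendix
\section{Appendix}

\paragraph{Proof of Lemma~\ref{lem:taylor}}

\begin{proof}
  We expand each term of $\Lambda(\bar P^s,\cdot)$ to second order
  at~$\alpha^s$. Since $\|\bar D_k\|<6$, the term
  $\ip{e(\alpha_k)}{\bar D_k}$ has a remainder of at
  most~$|\xi_k|^3$. The function $\phi''$ is $1$-Lipschitz. So the two
  end terms have remainders of at most $|\xi_0|^3/6$
  and~$|\xi_m|^3/6$, and the $k$th term of the last sum in
  Eq.~\eqref{eq:lambda} has a remainder of at most
  \[
    \frac26\,\Big|\frac{\xi_k-\xi_{k-1}}2\Big|^3
    \le\frac{|\xi_k|^3+|\xi_{k-1}|^3}6.
  \]
  Together these are at most $\frac43\sum_k|\xi_k|^3\le\frac43\mu^3$.
  We expand the remaining sum in Eq.~\eqref{eq:perturbed} to first
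  order, with a remainder of at most
  $\frac12\sum_k\eta|\Delta_k|\xi_k^2\le\frac12\mu^3$.
\end{proof}

\paragraph{Proof of Proposition~\ref{prop:grid}}

\begin{proof}
  We use three known facts about the Reeds--Shepp distance in the
  empty plane. It can be computed, with an optimal path, in constant
  time~\cite{rs}. It equals the least pivoting cost of a
  motion~\cite{st}. It is $O(\sqrt\zeta)$ for configurations whose
  coordinates differ by at most $\zeta\le1$~\cite{ljtm}.

  We may assume $N\ge1$ and $\eps\le1$. Following a Euclidean shortest
  path and turning on the spot shows that $\lP$ is polynomially
  bounded. So it suffices to find a path of length at most
  $(1+O(\eps))\lP+O(\eps)$.

  We first move a nearly optimal motion away from the boundary. Let
  $r=1/(4N)$ and $a=1/(4N^2)$. Edges without a common vertex are at
  least $1/N$ apart, and a triangle formed by three edges has inradius
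  at least~$1/(3N)$. So a disk of radius~$r$ meets at most two edges,
  and these are adjacent. Their angle is at least~$1/N^2$. Thus each
  such disk has a unit vector whose inner product with the inward
  normal of every edge meeting the disk is at least~$a$. For a disk
  that meets no edge we take the zero vector instead. We center these
  disks on a grid of mesh~$r/4$, and combine their vectors by a smooth
  partition of unity supported on the concentric disks of
  radius~$r/2$.

  The resulting field~$X$ has norm at most one, has first and second
  derivatives of size~$O(N^2)$, and vanishes near the start and the
  goal. At every point~$p$, its inner product with the inward normals
  of all edges within distance~$r/2$ is at least~$a$. Let $p$ be in
  the domain, $t\le r/4$, and $\|u\|<a$. The segment from $p$ to
  $p+t(X(p)+u)$ can meet edges only in the inward direction, so it
  stays in the domain. Hence $\Phi(p)=p+tX(p)$ has distance at
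  least~$at$ from the boundary.

  Let $t$ be a small constant times~$\eps/N^2$. The map $\Phi$ takes a
  motion to a motion, whose orientation is that of the vector
  $D\Phi(p)\,e(\theta)$. This changes $|v|$ and $|\omega|$ by
  $O(\eps)\max\{|v|,|\omega|\}$. So there is a motion with the same
  end configurations, with pivoting cost at most
  $(1+O(\eps))\lP+O(\eps)$, and with clearance $\chi=at$.

  Now form a graph on the start, the goal, and the configurations in
  the domain that lie on a grid of mesh~$\zeta$ and have clearance at
  least~$\chi/2$. Here $\zeta$ is a small constant
  times~$(\eps\chi)^2$. Join two nodes if their distance in the empty
  plane is at most~$\chi/3$, and use this distance as the weight. The
  corresponding path is too short to leave the domain. Cut our motion
  into pieces of cost between $\chi/8$ and~$\chi/4$, or leave it whole
  if it costs less, and round the cut configurations to the grid. This
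  adds $O(\eps\chi)$ per piece and gives a path in the graph. The
  graph has polynomial size, and a shortest path in it has the
  required length.
\end{proof}

\end{document}
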